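\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cP{\mathcal{P}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\eps{\varepsilon}
\def\dist{\mathsf{d}}
\def\mom{\mathsf{m}}
\def\sa{\mathsf{a}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{The flocking phase transition for self-propelled Cucker-Smale particles with finite-range alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
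We study $N$ noisy self-propelled agents that move in a large periodic box and align with their neighbors. The interaction range may be an arbitrarily small fixed fraction of the box. The system is not reversible and its invariant measure is not explicit. We prove that, as $N\to\infty$, this measure concentrates exponentially fast on uniform flocks below a critical noise, and on the uniform disordered state at and above it. The critical noise and the speed of the flock are exactly those of the spatially homogeneous kinetic model. This holds for every strength of self-propulsion and every noise in dimension $d\ge3$. In dimensions one and two it holds on a half-line of noise values containing the critical one in its interior. No assumption is made on the initial configuration.
\end{abstract}

\tableofcontents

\section{Introduction}

A bird or a fish reacts only to the animals near it, and does so imperfectly. A large group can nevertheless agree on a single direction of motion. The models of Vicsek et al.\ \cite{Vicsek} and of Cucker and Smale \cite{CS} attribute this to velocity alignment. Their central prediction, in the presence of noise, is that order emerges from a disordered group when the noise is below a threshold.

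The rigorous theory of this threshold mostly concerns spatially homogeneous equations, in which every agent sees every other one. For the Vicsek model see \cite{FL}. For the Cucker-Smale model with noise and self-propulsion, Barbaro, Ca\~nizo, Carrillo and Degond \cite{BCCD} proved that polarized equilibria exist at small noise and not at large noise, extending one-dimensional results of Tugaut \cite{Tugaut}. Li \cite{Li} showed that there is a single critical noise $D_c$, and Surin \cite{Surin} obtained rates of convergence to a polarized state. Hydrodynamic equations built on these equilibria were derived in \cite{ABCD}.

Much less is known once the agents have positions, and the available results concern kinetic Vicsek equations. Merino-Aceituno, Schmeiser and Winter \cite{MSW} proved stability of the equilibria of a BGK model across the bifurcation at large Knudsen number. Gu and He \cite{GH} treated the Fokker-Planck model when transport dominates the interaction. Bouin and Frouvelle \cite{BF} proved stability of the isotropic state up to the threshold. These results do not determine where a particle system with strong local alignment ends up. It could settle into bands, as the Vicsek model does in simulations \cite{GC}, or into vortices, or into clusters heading in different directions.

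We answer this question for the particle system behind the inhomogeneous model of \cite{BCCD}. Take a periodic box of side $1/\eps$ and rescale it to $\T=\R^d/\Z^d$. The system reads
\begin{equation}\label{particles}
dx_i=\eps v_i\,dt,\qquad
dv_i=\alpha(1-|v_i|^2)v_i\,dt+\Big(\frac{\sum_jK(x_i-x_j)v_j}{\sum_jK(x_i-x_j)}-v_i\Big)dt+\sqrt{2D}\,dW_i ,
\end{equation}
for $1\le i\le N$. The $W_i$ are independent Brownian motions, $\alpha>0$ is the strength of self-propulsion and $D>0$ is the noise. The alignment is normalized as in \cite{MT}, and the sums include $j=i$. We assume that
\begin{equation}\label{K}
K\in C^\infty(\T),\quad K\ge0,\quad \textstyle\int K=1,\quad K^{1/3}\text{ is Lipschitz},\quad \widehat K(k)>0\text{ for all }k\in\Z^d .
\end{equation}
Periodized Gaussians of any width qualify. So does the normalized periodization of $(\psi*\psi)^3$, for any nonzero even $\psi\ge0$ in $C_c^\infty(\R^d)$. Thus $K$ may have arbitrarily small support, and the communication graph may be disconnected.

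Our main result, Theorem \ref{main}, identifies the invariant measure of \eqref{particles} as $N\to\infty$ in every sufficiently large fixed box. The agents are uniformly distributed and share one velocity law. This law is polarized exactly when $D<D_c$. To our knowledge this is the first determination of the stationary phase diagram of this system with finite-range interactions. The result is complete for $d\ge3$. For $d\le2$ it covers the disordered phase, the critical point and an interval below it.

The statement does not follow from convergence of the kinetic equation. No Lyapunov functional is known for that equation, and not all its solutions flock: data that are even in $(x,v)$ have zero momentum forever. We use instead the idea of Freidlin and Wentzell \cite{FW}, with the action of Dawson and G\"artner \cite{DG}. Leaving the homogeneous flocks has a cost bounded below independently of $\eps$, while reaching them from \emph{any} state has a cost that vanishes with $\eps$. Other attractors then need not be classified.

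Three ingredients give these bounds. With positions frozen, every non-aligned equilibrium is a strict saddle when $d\ge3$. Here we adapt the second variation argument of Markdahl, Thunberg and Gon\c{c}alves \cite{MTG} for consensus on spheres (see also \cite{MB}). Next, an aligned population with any density, even one with vacuum, can be spread out almost for free along a nonlocal diffusion that dissipates $\int K*\rho\,d\rho$. Finally, the flocks obey a stability estimate that is uniform in $\eps$ and through $D_c$, and that allows their direction to drift. This estimate is of Volterra type, like those of \cite{Cormier,CC} for other McKean-Vlasov equations.

Section \ref{S:main} states the theorem and reduces it to two control problems. Section \ref{S:entry} constructs cheap paths to the flocks. Section \ref{S:stab} proves stability and concludes the proof. Section \ref{S:concl} lists what remains open, and Appendix \ref{app} contains estimates for a single particle.

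\section{Phase Transition: Invariant Measures of the Particle System}\label{S:main}

Set $\Phi(v)=\frac\alpha4|v|^4+\frac{1-\alpha}2|v|^2$. For $u\in\R^d$ let
\[
L_u=D\Delta_v+(u-\nabla\Phi)\cdot\nabla_v,\qquad M_u(v)=\exp\big(\tfrac1D[u\cdot v-\Phi(v)-\Lambda(u)]\big),
\]
where $\Lambda$ makes $M_u$ a probability density. Its mean is $\phi(u)=\nabla\Lambda(u)=\varphi(|u|)u/|u|$, with $\varphi$ increasing and sublinear. Its covariance is $D\chi_u$, where $\chi_u=\nabla\phi(u)$. We use the following result on the homogeneous model.

\begin{thm}[{Li \cite[Theorem 1.1 and Section 2]{Li}}]\label{Li}
Let $d\ge1$ and $\alpha>0$. There are $D_c>0$ and a continuous function $u_*(D)\ge0$, positive exactly for $D<D_c$, such that $\phi(u)=u$ if and only if $u=0$ or $|u|=u_*(D)$. Moreover $\chi_0>\mathrm{Id}$ for $D<D_c$.
\end{thm}

It follows that
\begin{equation}\label{sign}
\varphi(r)>r\text{ on }(0,u_*),\qquad \varphi(r)<r\text{ on }(u_*,\infty),\qquad \chi_u\le \mathrm{Id}\text{ if }|u|=u_* .
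\end{equation}
The stable homogeneous states form the set $\cE_D=\{dx\otimes M_u:\ |u|=u_*(D)\}$. Let $\mu^N=\frac1N\sum_i\delta_{(x_i,v_i)}$, and let $\dist$ be the bounded Lipschitz distance between probability measures on $\T\times\R^d$.

\begin{thm}[{\bf Sharp Phase Transition for the Particle System}]\label{main}
Let $d\ge1$ and $\alpha>0$, and let $K$ satisfy \eqref{K}. There is $\underline D\in[0,D_c)$, with $\underline D=0$ when $d\ge3$, such that the following holds. For every compact $I\subset(\underline D,\infty)$ there is $\eps_0>0$ such that, if $0<\eps\le\eps_0$, $D\in I$ and $\nu_N$ is any invariant probability measure of \eqref{particles}, then
\[
\limsup_{N\to\infty}\frac1N\log\nu_N\big(\dist(\mu^N,\cE_D)\ge r\big)<0\qquad\text{for every }r>0 .
\]
In particular, in $\nu_N$-probability:
\begin{enumerate}
\item if $D<D_c$, the positions become uniformly distributed and $\big|\frac1N\sum_iv_i\big|\to u_*(D)>0$;
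\item if $D\ge D_c$, then $\mu^N\to dx\otimes M_0$ and $\frac1N\sum_iv_i\to0$.
\end{enumerate}
\end{thm}

The parameter $\eps$ is fixed in this statement, so the threshold and the speed are exact. By the moment bounds below, the time-averaged laws from any initial configuration are tight and their limit points are invariant. The theorem therefore describes the long-time statistics of every solution of \eqref{particles}.

\subsection{Preliminary Estimates}

From now on $\eps\le1$ and $D$ ranges over a compact interval $I\subset(0,\infty)$. Unless stated otherwise, $C$ and $c$ depend only on $d,\alpha,K,I$. We write $\la\mu,g\ra=\int g\,d\mu$, $\mom_p=\la\mu,|v|^p\ra$ and $\la v\ra=(1+|v|^2)^{1/2}$. A measure $\mu$ has spatial marginal $\rho$, velocity marginal $\mu^v$, momentum $j=\int v\,\mu(\cdot,dv)$ and local velocity $u_\mu=K*j/K*\rho$. Its inhomogeneity is
\[
\iota(\mu)=\dist(\mu,dx\otimes\mu^v).
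\]

\paragraph{The local velocity.}
As in \cite{KMT}, cut $\T$ into finitely many cells inside which $K(x-y)\ge K(0)/2>0$. This and Jensen's inequality give
\begin{equation}\label{cover}
\int\frac{d\rho}{K*\rho}\le C,\qquad \int|u_\mu|^4d\rho\le C\mom_4 .
\end{equation}
In particular $\rho(K*\rho\le\eta)\le C\eta$. Hence, on sets where $\mom_4$ is bounded, the maps $\mu\mapsto\la\mu,u_\mu\cdot g\ra$ and $\mu\mapsto\la\mu,|u_\mu-g|^2\ra$ are weakly continuous for each bounded continuous $g$.

\paragraph{Moments.}
We will add a drift $a$ to the velocities, and we write $\sa^2=\la\mu,|a|^2\ra$. By \eqref{cover}, the drift of $\mom_4$ is at most
\begin{equation}\label{moment}
-4\alpha\mom_6+C(1+\mom_4)+4\sa\,\mom_6^{1/2}\le B_0-\mom_4-\alpha\mom_6+C\sa^2 .
\end{equation}
For $a=0$ and small $\lambda>0$, the generator of \eqref{particles} therefore maps $e^{\lambda N\mom_4}$ to at most $\lambda N(B_0-\mom_4)e^{\lambda N\mom_4}$. So solutions are global, invariant measures exist, and there is $B\ge B_0$ such that all of them satisfy
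\begin{equation}\label{tight}
\nu_N(\mu^N\notin\cP)\le e^{-N},\qquad \cP:=\{\mom_4\le B\}.
\end{equation}
Fix $B'$ so large that \eqref{moment} keeps a path from $\cP$ with $\frac1{4D}\int\sa^2dt\le1$ inside $\cP':=\{\mom_4\le B'\}$. Both sets are compact for $\dist$.

\paragraph{A single particle.}
If $dV=(b-\nabla\Phi(V))dt+\sqrt{2D}\,dW$ with $b$ adapted and bounded, the cubic friction gives
\begin{equation}\label{down}
\E|V_t|^p\le C_p\big(1+\min\{|V_0|^p,t^{-p/2}\}\big).
\end{equation}
Now let $b(t)$ be deterministic, continuous and bounded. Let $\bar f_t$ be the law of $V_t$, with initial fourth moment at most $B'$. For $k\in\Z^d$ put $\xi=2\pi\eps k$ and
\[
Q^k_{s,t}g(v)=\E\big[e^{i\xi\cdot\int_s^tV_r\,dr}g(V_t)\,\big|\,V_s=v\big].
\]
Let $\cG$ be the set of smooth $g$ with $|\nabla g|\le\la v\ra$. The next lemma is proved in Appendix \ref{app}. Its constants also depend on a bound for $b$ and $u$.

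\begin{lem}\label{FK}
Let $g\in\cG$ with $\la\bar f_t,g\ra=0$, $k\neq0$ and $\tau=t-s$. Then $|Q^0_{s,t}g|+|\nabla Q^0_{s,t}g|\le C\la v\ra^2e^{-c\tau}$, and
\begin{align*}
|Q^k_{s,t}1|&\le Ce^{-c\eps^2\tau},&
|Q^k_{s,t}g|&\le C|k|\la v\ra^2(e^{-c\tau}+\eps e^{-c\eps^2\tau}),\\
|\nabla Q^k_{s,t}1|&\le C|k|\eps e^{-c\eps^2\tau},&
|\nabla Q^k_{s,t}g|&\le C|k|^2\la v\ra^2(e^{-c\tau}+\eps^2e^{-c\eps^2\tau}).
\end{align*}
Moreover $\theta_\tau:=e^{\tau L_u}(v-\phi(u))$ satisfies $\la v\ra^{-1}|\theta_\tau|+|\nabla\theta_\tau|+|\nabla^2\theta_\tau|\le Ce^{-c\tau}$.
\end{lem}

We define the response and the diffusivity by
\[
R_u(\tau)=\la M_u,\nabla\theta_\tau\ra,\qquad \Sigma_u=\int_0^\infty\la M_u,v\otimes\theta_\tau\ra\,d\tau .
\]
The operator $L_u$ is self-adjoint in $L^2(M_u)$, and $DR_u(\tau)=-\la M_u,v\otimes L_u\theta_\tau\ra$. So both matrices are symmetric, and
\begin{equation}\label{R}
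R_u(\tau)\ge0,\qquad \int_0^\infty R_u(\tau)\,d\tau=\chi_u,\qquad \Sigma_u>0 .
\end{equation}
By rotational symmetry all these matrices are combinations of $\mathrm{Id}$ and $u\otimes u$. In particular they commute.

\subsection{The Freidlin-Wentzell Method}

A \emph{controlled path} is a continuous curve $(f_t)_{0\le t\le T}$ in $\cP'$ that solves, in the sense of distributions,
\begin{equation}\label{controlled}
\partial_tf+\eps v\cdot\nabla_xf=\nabla_v\cdot\big((\nabla\Phi-u_f-a)f+D\nabla_vf\big)
\end{equation}
for some $a(t,x,v)$. Its \emph{cost} is $\frac1{4D}\int_0^T\sa^2dt$. For $a=0$ this is the inhomogeneous equation of \cite{BCCD}.

A \emph{field} is a bounded function $U(t,x)$, piecewise continuous in $t$ and uniformly Lipschitz in $x$. It \emph{steers} $\mu$ along the laws $f_t$ of
\[
dX=\eps V\,dt,\qquad dV=(U(t,X)-\nabla\Phi(V))\,dt+\sqrt{2D}\,dW,\qquad (X_0,V_0)\sim\mu .
\]
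This solves \eqref{controlled} with $a=U-u_f$. On sets of bounded fourth moment, the endpoint and the cost depend continuously on $\mu$, on $D$, on $\eps\in[0,1]$, and on $U$ in the uniform norm. This follows from the continuity noted after \eqref{cover}.

\begin{lem}\label{LD}
Fix $\eps$ and $D$. Let $F\subset\cP$ be closed, let $G$ be open, and let $0<c\le1/4$.
\begin{enumerate}
\item[(i)] Suppose every controlled path on $[0,T]$ that starts in $F$ and costs at most $4c$ ends in $G$. Then for large $N$, $\PP(\mu^N_T\notin G)\le e^{-cN}$ from every configuration in $F$.
\item[(ii)] Suppose that, for all large $T$, every controlled path that starts in $\overline G\cap\cP$ and costs at most $4c$ ends in $G$. Suppose also that every $\mu\in F$ can be steered into $G$ at a cost less than $c/2$. Then $\nu_N(\mu^N\in F\setminus G)=O(e^{-cN/2})$.
\end{enumerate}
\end{lem}

\begin{proof}
We follow the weak convergence approach of \cite{BDF}.

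(i) If the claim fails along a sequence, condition the Wiener measure on the event $\mu^N_T\notin G$. The new law has relative entropy at most $cN$. Under it the particles have additional drifts $a_i$ with $\E\frac1{4DN}\sum_i\int|a_i|^2dt\le c$. With probability at least $3/4$, this empirical cost is at most $4c$.

By \eqref{moment}, $\E\int\mom_6\,dt$ is bounded. So the martingale parts of $\mom_4$ and of $\la\mu^N_t,g\ra$, for $g\in C^\infty_c$, have variance $O(1/N)$. Choose realizations with cost at most $4c$ along which these martingales tend uniformly to zero, for $g$ in a countable dense set. By the Arzel\`a-Ascoli theorem, a subsequence of $\mu^N$ converges to a curve $f$ in $\cP'$. The vector measures $\frac1N\sum a_i\delta_{(x_i,v_i)}dt$ converge along a further subsequence to some $af\,dt$, whose cost is at most $4c$ by lower semicontinuity. Thus $f$ is a controlled path from $F$ with $f_T\notin G$, a contradiction.

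(ii) Let $U$ steer $\mu$ into $G$ at time $t$ with cost $\gamma<c/2$, and let $\mu_0^N\to\mu$ in $\cP$. Let $\mathbb Q$ be the law of $N$ independent particles in the field $U$. The law of large numbers gives $\mathbb Q(\mu^N_t\in G)\to1$. By Girsanov's theorem,
\[
\frac1NH(\mathbb Q|\PP)=\frac1{4D}\E_{\mathbb Q}\int_0^t\la\mu^N_s,|U-u_{\mu^N_s}|^2\ra\,ds\to\gamma ,
\]
where uniform integrability comes from \eqref{cover}. The entropy inequality gives $\PP(\mu^N_t\in G)\ge e^{-cN/2}$ for large $N$. By compactness of $F$ there are times $t_1,\dots,t_n$ such that, for large $N$, this bound holds at one of them from every configuration in $F$.

Now consider the stationary process and take $T$ large. By stationarity, (i) and \eqref{tight},
\[
\PP(\mu_0^N\notin G,\ \mu_T^N\in G)=\PP(\mu_0^N\in G,\ \mu_T^N\notin G)\le2e^{-cN},\qquad \PP(\mu^N_{t_l}\in G,\ \mu^N_T\notin G)\le2e^{-cN}.
\]
Hence $e^{-cN/2}\nu_N(\mu^N\in F\setminus G)\le\sum_l\PP(\mu_0^N\notin G,\ \mu^N_{t_l}\in G)\le4ne^{-cN}$.
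\end{proof}

\section{Reaching the Homogeneous States}\label{S:entry}

\subsection{$\eps=0$ Case: Alignment}

Take $\eps=0$, so that $\rho$ does not move. Write $\mu\rightsquigarrow\mu'$ if $\mu$ can be steered arbitrarily close to $\mu'$ at arbitrarily small cost. By continuity and \eqref{moment} this relation is transitive. The set of $\mu'$ reachable from $\mu$ is closed.

\begin{prop}\label{align}
Suppose $d\ge3$ or $D\ge D_c$. Then $\mu\rightsquigarrow\rho\otimes M_{u_*e_1}$ for every $\mu\in\cP$.

Moreover, for all $d$, $D$ and $\eps$, every $\mu\in\cP$ with $\iota(\mu)=0$ can be steered arbitrarily close to $\cE_D$ at arbitrarily small cost.
\end{prop}

\begin{proof}
Introduce
\begin{equation}\label{A}
A\zeta=\frac{K*(\rho\zeta)}{K*\rho},\qquad d\pi=(K*\rho)\,d\rho .
\end{equation}
Then $A$ is a Markov operator, self-adjoint and nonnegative in $L^2(\pi)$. (See \cite{Shvydkoy} for such weights.) On the compact set $S=\operatorname{supp}\rho$ the function $K*\rho$ is bounded below. So $A$ maps bounded functions to Lipschitz functions on $S$. Fields defined on $S$ will be extended to $\T$ as Lipschitz functions.

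Write $f=\rho(dx)f_x(dv)$ and $m(x)=\la f_x,v\ra$, and define
\[
\cF(f)=\iint(D\log f_x+\Phi)f_x\,dv\,d\pi-\tfrac12\la m,Am\ra_\pi .
\]
Given $m$, this is smallest when $f_x=M_{u(x)}$ with $\phi(u)=m$. Its value is then
\[
F(u)=\int\Lambda^*(m)\,d\pi-\tfrac12\la m,Am\ra_\pi,
\]
where $\Lambda^*$ is the Legendre transform of $\Lambda$. The critical points of $F$ form the set $\mathcal Z=\{u\in C(S;\R^d):u=A\phi(u)\}$. Applying \eqref{sign} at a maximum of $|u|$ shows that $|u|\le u_*$ for $u\in\mathcal Z$. In particular $\mathcal Z$ is compact.

\emph{Step 1: a critical point is reachable.}
Apply the zero field for a short time, at small cost. By \eqref{down} and parabolic regularity, the $f_x$ then have uniformly bounded moments and entropies. Next use the self-consistent field $U(t)=Am(t)$, which costs nothing. It exists by Picard iteration and stays bounded because of the cubic friction. Along it,
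\[
\frac{d\cF}{dt}=-D^2\iint\Big|\nabla_v\log\frac{f_x}{M_{U(x)}}\Big|^2f_x\,dv\,d\pi .
\]
Choose times along which the right side tends to zero and $U$ converges uniformly to some $u$. The logarithmic Sobolev inequality for $M_U$ shows that $f\to\rho\,M_u$. Thus $u\in\mathcal Z$, and $F(u)$ is at most the initial value of $\cF$. By compactness, the set $\mathcal Z_\mu=\{u\in\mathcal Z:\mu\rightsquigarrow\rho\,M_u\}$ is nonempty and compact. If $D\ge D_c$, then $\mathcal Z=\{0\}$ and we are done. Assume from now on that $D<D_c$.

\emph{Step 2: a critical point with nonnegative Hessian is reachable.}
The map $u\mapsto u-A\phi(u)$ is real analytic, and its derivative is the identity minus a compact operator. By Lyapunov-Schmidt reduction, $\mathcal Z$ is locally the image of a finite-dimensional real analytic set. Such a set is locally connected by piecewise $C^1$ arcs \cite{BM}, and $F$ is constant along these arcs. So $F$ takes finitely many values on $\mathcal Z$.

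Let $u$ minimize $F$ on $\mathcal Z_\mu$, and let $m=\phi(u)$. We claim that
\begin{equation}\label{hess}
\mathcal H(\zeta):=\int\zeta\cdot\chi_u^{-1}\zeta\,d\pi-\la\zeta,A\zeta\ra_\pi\ge0\qquad\text{for all }\zeta\in L^2(\pi;\R^d).
\end{equation}
Otherwise $\mathcal H(\zeta)<0$ for some Lipschitz $\zeta$. Then $u^s=\phi^{-1}(m+s\zeta)$ satisfies $F(u^s)=F(u)+\frac12\mathcal H(\zeta)s^2+O(s^3)$. Starting from $\rho\,M_u$, apply the field $u^s$ for a time that is a large multiple of $\log(1/s)$. This costs $O(s^2\log(1/s))$. By exponential decay of relative entropy, it brings $\cF$ within $s^3$ of $F(u^s)$.

The self-consistent field now leads to a critical point whose level is below $F(u)$. There are finitely many levels, so the gap does not vanish as $s\to0$. A limit point of these critical points lies in $\mathcal Z_\mu$, which contradicts minimality.

\emph{Step 3: this critical point is aligned.}
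Write $m=rn$ with $r\ge0$ and $|n|=1$. Following \cite{MTG}, test \eqref{hess} with $\zeta_l=r(e_l-(e_l\cdot n)n)$ for $l=1,\dots,d$. We have
\begin{equation}\label{chiz}
\chi_u^{-1}\zeta_l=|u|(e_l-(e_l\cdot n)n),\qquad r|u|=m\cdot Am .
\end{equation}
Put $\sigma=n(x)\cdot n(y)$. Then $\sum_l\zeta_l(x)\cdot\zeta_l(y)=r(x)r(y)(d-2+\sigma^2)$, and so
\[
\sum_l\mathcal H(\zeta_l)=-\iint K(x-y)\,r(x)r(y)\,(1-\sigma)(d-2-\sigma)\,d\rho(x)\,d\rho(y).
\]
For $d\ge3$ the integrand is nonnegative. Hence $\sigma=1$ wherever $K(x-y)r(x)r(y)>0$, and each $\mathcal H(\zeta_l)$ vanishes.

We must still exclude zeros of $r$. As $\mathcal H\ge0$, each $\zeta_l$ lies in its kernel, that is, $\chi_u^{-1}\zeta_l=A\zeta_l$. Take the $l$-th component, sum over $l$ and use \eqref{chiz}. This gives $|u|=Ar$, so $\int(r-|u|)\,d\pi=0$. But $r=\varphi(|u|)\ge|u|$ by \eqref{sign}. Therefore $r=|u|\in\{0,u_*\}$ and $r=Ar$.

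Join two points $x,y\in S$ when $K(x-y)>0$. This graph has finitely many components, at positive distance from each other, and $r$ is constant on each. It cannot vanish on one of them: since $\chi_0>\mathrm{Id}$, a $\zeta$ that is constant there and zero elsewhere would violate \eqref{hess}. So on each component $u$ is a constant vector of length $u_*$.

\emph{Step 4: the components can be turned.}
On each component rotate the field to $u_*e_1$ at constant speed over a time $T$. Duhamel's formula and the bound on $\nabla\theta_\tau$ give $|m-\phi(U)|\le C/T$. Since $\phi(U)=U$ and $Am=m$, the cost is $O(1/T)$. This proves the first assertion.

For the second, apply Steps 1 and 2 to $\delta_0\otimes\mu^v$. The resulting $u$ solves $\phi(u)=u$, and \eqref{hess} forces $|u|=u_*$. The fields obtained do not depend on $x$. They therefore steer $dx\otimes\mu^v$ in the same way and at the same cost, for every $\eps$.
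\end{proof}

\subsection{$\eps\to0$ Case: Spreading}

We now flatten the density over times of order $\eps^{-2}$. Holding the field constant would achieve this, but at a cost of order one. We choose instead a field close to the one that the population generates by itself.

\begin{prop}\label{spread}
Let $D'\in I$, $\bar u=u_*(D')e_1$ and $r,\gamma>0$, and let $\rho_0$ be a probability measure on $\T$. Suppose $\eps>0$ is small enough, $D$ is close enough to $D'$, and $\mu\in\cP'$ is close enough to $\rho_0\otimes M_{\bar u}$. Then $\mu$ can be steered to a distance less than $r$ from $\cE_{D'}$ at a cost less than $\gamma$.
\end{prop}

\begin{proof}
The matrices $\chi=\chi_{\bar u}$ and $\Sigma=\Sigma_{\bar u}$ are diagonal, with entries $0<\chi_l\le1$ and $\Sigma_l>0$.

\emph{Step 1: the macroscopic path.}
For $0<\kappa<1/2$ consider, with initial value $\rho_0$,
\begin{equation}\label{macro}
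\partial_\tau\rho+\nabla\cdot(\rho\chi w-\Sigma\nabla\rho)=0,\qquad
w=(1-\kappa)\frac{K*(\rho\chi w)-\Sigma\nabla K*\rho}{K*\rho+\kappa^7}.
\end{equation}
The second equation is a fixed point problem for a contraction of $C(\T;\R^d)$. Its solution is smooth in $x$, and is a Lipschitz function of $\rho$ in the dual of any $C^p$. So \eqref{macro} is a McKean-Vlasov equation with Lipschitz coefficients and has a global solution. The density is smooth and positive for $\tau>0$, and $w$ is Lipschitz in $(\tau,x)$ up to $\tau=0$.

With the notation \eqref{A}, put
\[
b=\nabla\log K*\rho,\qquad z=\chi Aw-\Sigma b,\qquad \vartheta=(1-\kappa)\frac{K*\rho}{K*\rho+\kappa^7},
\]
so that $w=\vartheta z$. Since $1/\vartheta\ge1+\kappa$, $A\ge0$ and $\chi_l\le1$, each component satisfies
\begin{equation}\label{energy}
-\Sigma_l\la b_l,w_l\ra_\pi=\la w_l,(\vartheta^{-1}-\chi_lA)w_l\ra_\pi\ge\kappa\|w_l\|^2_{L^2(\pi)}+\la w_l,(1-A)w_l\ra_\pi\ge0 .
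\end{equation}
Let $E=\int K*\rho\,d\rho-1=\sum_{k\ne0}\widehat K(k)|\hat\rho(k)|^2$. By \eqref{energy},
\[
\frac12\frac{dE}{d\tau}=\sum_l\chi_l\la b_l,w_l\ra_\pi-\int\nabla K*\rho\cdot\Sigma\nabla\rho\,dx\le-cE .
\]
As $\widehat K>0$, there is a time $\tau_1$, independent of $\kappa$, with $\dist(\rho_{\tau_1}\otimes M_{\bar u},\cE_{D'})<r/2$.

\emph{Step 2: $w$ is almost self-consistent.}
We claim that, uniformly in $\rho$,
\begin{equation}\label{cheap}
\int|z-w|^2d\rho\le C\kappa^{1/4}.
\end{equation}
Since $\nabla K$ is odd and $|\nabla K|^2\le CK$,
\[
|\la b_l,w_l\ra_\pi|=\frac12\Big|\iint\partial_lK(x-y)(w_l(x)-w_l(y))\,d\rho\,d\rho\Big|\le C\la w_l,(1-A)w_l\ra_\pi^{1/2}.
\]
With \eqref{energy} this gives $\|w\|_{L^2(\pi)}\le C\kappa^{-1/2}$.

Next, $|\nabla K|\le CK^{2/3}$ gives $|b|\le C(K*\rho)^{-1/3}$, so $\|b\|_{L^6(\pi)}\le C$ by \eqref{cover}. The operator $A$ contracts $L^6(\pi)$, and $|w|\le(1-\kappa)|z|$. Hence $\|w\|_{L^6(\pi)}\le\|z\|_{L^6(\pi)}\le C/\kappa$, and by interpolation $\|w\|_{L^4(\pi)}\le C\kappa^{-7/8}$.

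By \eqref{cover} and Cauchy-Schwarz, $\|\cdot\|_{L^p(\rho)}\le C\|\cdot\|_{L^{2p}(\pi)}$. Now write
\[
z-w=\frac{\kappa}{1-\kappa}\,w+\frac{\kappa^7}{K*\rho+\kappa^7}\,z .
\]
The squared $L^2(\rho)$ norm of the first term is at most $C\kappa^{1/4}$. That of the second is at most $\|z\|_{L^3(\rho)}^2(\int\kappa^7d\rho/K*\rho)^{1/3}\le C\kappa^{1/3}$. This proves \eqref{cheap}.

We fix $\kappa$ so that $\frac1{4D'}\int_0^{\tau_1}\!\int|z-w|^2d\rho\,d\tau<\gamma/2$. In the rest of the proof, constants may depend on $w$.

\emph{Step 3: diffusion limit.}
Consider any sequence $(\mu,D,\eps)\to(\rho_0\otimes M_{\bar u},D',0)$. Put $u=u_*(D)e_1$ and use the field
\[
U(t,x)=u+\eps\,w(\eps^2t,\,x-\eps ut),\qquad 0\le t\le\tau_1\eps^{-2}.
\]
Let $Y_t=X_t-\eps ut$. For smooth $\psi$ and $g_\tau=e^{\tau L_u}(g-\la M_u,g\ra)$, It\^o's formula gives
\begin{multline}\label{ito}
\E[\psi(Y_t)g_0(V_t)]=\E[\psi(Y_0)g_t(V_0)]\\
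+\eps\int_0^t\E\big[(V_s-u)\cdot\nabla\psi(Y_s)\,g_{t-s}(V_s)+\psi(Y_s)\,w\cdot\nabla g_{t-s}(V_s)\big]ds .
\end{multline}
By Lemma \ref{FK} this is $O(e^{-ct}+\eps)$ for $g\in\cG$. So $V_t$ is asymptotically independent of $Y_t$ and has law $M_u$.

Now take $g=v$, so that $g_\tau=\theta_\tau$. Apply the estimate just obtained inside the integral, to $(v-u)\otimes\theta_\tau$ and $\nabla\theta_\tau$, whose entries lie in $Ce^{-c\tau}\cG$. This gives
\begin{equation}\label{flux}
\E[\psi(Y_t)(V_t-u)]=\eps\,\E[(\Sigma_u\nabla\psi+\psi\chi_uw)(Y_t)]+O(e^{-ct}+\eps^2).
\end{equation}
We also have $\frac d{dt}\E\psi(Y_t)=\eps\E[\nabla\psi(Y_t)\cdot(V_t-u)]$. So the laws of $Y_{\tau/\eps^2}$ converge to a solution of the linear equation in \eqref{macro}, and by uniqueness to $\rho_\tau$. As $\cE_{D'}$ is translation invariant, the endpoint is eventually at distance less than $r$ from it.

Take $\psi=K(y-\cdot)$ in \eqref{flux}. For each fixed $\tau>0$ the function $K*\rho_\tau$ is bounded below, so at time $t=\tau/\eps^2$,
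\begin{equation}\label{pointwise}
\eps^{-2}\la f_t,|U-u_{f_t}|^2\ra\longrightarrow\int|z-w|^2d\rho_\tau .
\end{equation}

\emph{Step 4: control of the vacuum.}
The cost on any fixed interval $[0,T]$ tends to zero by continuity. So the proposition follows from \eqref{pointwise} and dominated convergence once we show that
\begin{equation}\label{dom}
\la f_t,|u_{f_t}-u|^2\ra\le C(e^{-ct}+\eps^2)\qquad\text{for }t\ge1 .
\end{equation}
Fix $y$, keep $\psi=K(y-\cdot)$, and put $\beta_t=(\E\psi(Y_t))^{1/2}$. In the moving frame, $u_{f_t}(y)-u=\beta_t^{-2}\E[\psi(Y_t)(V_t-u)]$. Since $\sqrt K$ is Lipschitz, $|\beta_t-\beta_s|\le C\eps|t-s|$. Cauchy-Schwarz in \eqref{ito}, with $|\nabla\psi|^2\le C\psi$, then gives
\[
|\E[\psi(Y_t)(V_t-u)]|\le C(e^{-ct}+\eps)(\beta_t+\eps).
\]
If $\beta_t\ge\eps$, it follows that $|u_{f_t}(y)-u|^2\le C(e^{-ct}+\eps^2)\beta_t^{-2}$.

If $\beta_t<\eps$, use $\psi(Y_t)\le2\psi(Y_{t-1})+C|Y_t-Y_{t-1}|^2$ and \eqref{down}. They give $\E[\psi(Y_t)|V_t-u|^2]\le C(\beta_{t-1}^2+\eps^2)\le C\eps^2$, and Jensen's inequality gives the same bound. Integrating in $y$ against the law of $Y_t$ and using \eqref{cover} proves \eqref{dom}.
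\end{proof}

\section{Stability and Phase Transition}\label{S:stab}

\subsection{A Uniform Estimate near the Homogeneous States}

For a controlled path put
\[
m(t)=\la f_t,v\ra,\qquad w=u_f-m,\qquad h(t)=\|w(t)\|_{C^1}+\sa(t).
\]
We write $\|\cdot\|_2$ for the norm of $L^2(0,T)$, and $\iota_0=\iota(f_0)$.

\begin{lem}\label{gain}
There are $\delta,\eps_1,C>0$ and an increasing function $\omega$ with $\omega(0+)=0$ such that the following holds for all $T>0$, $0<\eps\le\eps_1$ and $D\in I$. If $\|\sa\|_2\le\delta$ and $\dist(f_t,\cE_D)\le\delta$ on $[0,T]$, then
\begin{equation}\label{gainest}
\|h\|_2\le C\big(\iota_0^{1/2}+\|\sa\|_2\big),\qquad
\iota(f_T)\le\omega\big(\iota_0^{1/2}e^{-c\eps^2T}+\|h\|_2\big).
\end{equation}
\end{lem}

\begin{proof}
For $k\ne0$ put $\mathbf e_k=e^{2\pi ik\cdot x}$ and $\Cov_t(g)=\la f_t,\mathbf e_kg\ra-\la f_t,\mathbf e_k\ra\la f_t,g\ra$. Define
\[
\rho_k=\la f_t,\mathbf e_k\ra,\qquad J_k=\Cov_t(v),\qquad y_k=\sup_{g\in\cG}|\Cov_t(g)| .
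\]
We have $K*\rho=1+O(\delta)$ and $w=K*(j-m\rho)/K*\rho$. Therefore
\begin{equation}\label{wJ}
\|w\|_{C^1}\le C\sum_{k\ne0}|k|\widehat K(k)|J_k|,\qquad
\int\mathbf e_kw\,dx=\widehat K(k)J_k+O(\delta h),\qquad
\dot\rho_k=i\xi\cdot(m\rho_k+J_k).
\end{equation}
Let $\Theta=\iota_0^{1/2}+\|h\|_2$.

\emph{Step 1: a rough bound for every mode.}
Use Lemma \ref{FK} with $b=m$ and $\bar f_0=f_0^v$. Testing \eqref{controlled} with $\mathbf e_kQ^k_{s,t}g$ gives
\begin{equation}\label{duhamel}
\la f_t,\mathbf e_kg\ra=\la f_0,\mathbf e_kQ^k_{0,t}g\ra+\int_0^t\la f_s,\mathbf e_k(w+a)\cdot\nabla Q^k_{s,t}g\ra\,ds .
\end{equation}
The bound on $\mom_4$ justifies the cutoff in $v$.

For $k\ne0$ the first term would vanish if $f_0$ were homogeneous. By truncation in $v$, we have $|\la f_0-dx\otimes f_0^v,\psi\ra|\le C\iota_0^{1/2}$ whenever $|\psi|+|\nabla\psi|\le\la v\ra^2$. Also $\la f_s,|w+a|\la v\ra^2\ra\le Ch(s)$. For $k=0$ and centered $g\in\cG$, \eqref{duhamel} gives $|\la f_t,g\ra|\le C\int_0^te^{-c(t-s)}h\,ds$. Applying it for $k\neq0$ to $g=1$ and to centered $g$, and using Young's inequality, we obtain
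\begin{equation}\label{rough}
\|y_k\|_2+\eps\|\rho_k\|_2\le C|k|^2\Theta,\qquad
y_k(t)+|\rho_k(t)|\le C|k|^2\big(\iota_0^{1/2}e^{-c\eps^2t}+\|h\|_2\big).
\end{equation}
A measure for which all $y_k$ and $\rho_k$ vanish is homogeneous. So the second estimate in \eqref{gainest} follows by compactness of $\cP'$.

\emph{Step 2: an equation for each fixed mode.}
Fix $k\ne0$ and a lag $\ell\ge1$. Below, $o(1)$ tends to zero as $\delta,\eps\to0$ with $k,\ell$ fixed, uniformly in $T$, $D$ and the path.

We have $\dot m=\la f,u_f-\nabla\Phi+a\ra$. The map $\mu\mapsto\la\mu,u_\mu-\nabla\Phi\ra$ is continuous on $\cP'$ and vanishes on $\cE_D$. Fix $t$ and put $u=m(t)$. It follows that
\[
|m(s)-u|+\dist(f_s,dx\otimes M_u)=o(1)\quad\text{for }|s-t|\le\ell,\qquad \chi_u\le(1+o(1))\,\mathrm{Id},
\]
where the last bound uses \eqref{sign}. With $\theta=\theta_{t-s}$, equation \eqref{controlled} gives
\[
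\frac d{ds}\Cov_s(\theta)=\big\la f_s,\mathbf e_k\,(i\xi\cdot v)(\theta-\la f_s,\theta\ra)\big\ra+\Cov_s\big((m(s)-u+w+a)\cdot\nabla\theta\big).
\]
The entries of $v\otimes(\theta-\la f_s,\theta\ra)$ and $\nabla\theta$ lie in $C\cG$. So the first term equals
\[
i\rho_k(s)\la M_u,\theta\otimes v\ra\xi+o(1)(\eps|\rho_k|+y_k),
\]
and by \eqref{wJ} the second equals
\[
\widehat K(k)R_u(t-s)J_k(s)+o(1)(y_k+h)+O(\sa).
\]

Integrate from $\max(0,t-\ell)$ to $t$. The boundary term is $O(e^{-c\ell}y_k(t-\ell))$ if $t\ge\ell$, and $O(y_k(0))$ otherwise. By the last equation in \eqref{wJ}, replacing $\rho_k(s)$ by $\rho_k(t)$ makes an error of norm $o(1)\Theta$. Completing the integral that defines $\Sigma_u$ makes an error $O(e^{-c\min(t,\ell)}|\xi||\rho_k(t)|)$. Using both parts of \eqref{rough}, we arrive at
\begin{equation}\label{volterra}
J_k(t)=i\rho_k(t)\Sigma_{m(t)}\xi+\widehat K(k)\int_0^{\min(t,\ell)}R_{m(t)}(\tau)J_k(t-\tau)\,d\tau+q_k(t),
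\end{equation}
where
\begin{equation}\label{err}
\|q_k\|_2\le\big(C_ke^{-c\ell}+o(1)\big)\Theta+C_{k,\ell}\big(\iota_0^{1/2}+\|\sa\|_2\big).
\end{equation}

\emph{Step 3: the feedback has gain less than one.}
Multiply \eqref{volterra} by $\Sigma_{m(t)}^{-1}\overline{J_k(t)}$, take real parts and integrate in time. Denote the left side by $\|J_k\|_*^2$, which is comparable to $\|J_k\|_2^2$.

The density term is an exact derivative, however $m$ varies. Indeed, \eqref{wJ} gives
\[
\operatorname{Re}\big(i\rho_k\,\xi\cdot\overline{J_k}\big)=-\tfrac12\tfrac d{dt}|\rho_k|^2 .
\]
In the memory term the matrix $S_t(\tau)=\Sigma_{m(t)}^{-1}R_{m(t)}(\tau)$ is symmetric and nonnegative, because its two factors commute. Hence
\[
2\operatorname{Re}\overline{J_k(t)}\cdot S_t(\tau)J_k(t-\tau)\le\overline{J_k(t)}\cdot S_t(\tau)J_k(t)+\overline{J_k(t-\tau)}\cdot S_t(\tau)J_k(t-\tau).
\]
In the last term, replace $S_t(\tau)$ by $S_{t-\tau}(\tau)+o(1)$. Then \eqref{R} yields
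\[
\|J_k\|_*^2\le\tfrac12|\rho_k(0)|^2+\big(\widehat K(k)+o(1)\big)\|J_k\|_*^2+C\|q_k\|_2\|J_k\|_* .
\]
Since $K$ is a probability density, $\widehat K(k)<1$. So $\|J_k\|_2$ also satisfies a bound of the form \eqref{err}.

Return to the first inequality in \eqref{wJ}. By \eqref{rough} and the smoothness of $K$, we can choose $k_0$ so that the modes $|k|>k_0$ contribute at most $\Theta/4$. Then choose $\ell$ large, and finally $\delta$ and $\eps_1$ small, so that the remaining modes contribute at most $\Theta/4+C(\iota_0^{1/2}+\|\sa\|_2)$. Thus $\Theta\le\Theta/2+C(\iota_0^{1/2}+\|\sa\|_2)$.
\end{proof}

\subsection{The Cost of Leaving}

\begin{prop}\label{trap}
Let $D'\in I$. For every small enough $r>0$ there is $c_0\in(0,1/4]$ with the following property. Let $0<\eps\le\eps_1$, let $D\in I$ with $|D-D'|\le c_0$, and consider controlled paths with $\dist(f_0,\cE_{D'})\le r$.
\begin{enumerate}
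\item[(i)] For all large $T$, every such path of cost at most $4c_0$ satisfies $\dist(f_T,\cE_{D'})<r$.
\item[(ii)] For every $\eta>0$ there are $c_\eta>0$ and $T$ such that every such path of cost at most $4c_\eta$ satisfies $\iota(f_T)<\eta$.
\end{enumerate}
The constant $c_0$ does not depend on $\eps$.
\end{prop}

\begin{proof}
\emph{The velocity marginal.}
We identify a velocity law $g$ with $dx\otimes g$. Consider the homogeneous equation with noise $D'$. Its free energy is the functional $\cF$ above with $\rho=dx$. By \eqref{down} and parabolic regularity, the free energy at time one is a continuous function of the initial law. It decreases strictly along nonstationary solutions. By \eqref{sign} it is minimal exactly on $\cE_{D'}$, and the only other possible equilibrium is at positive distance. So $\cE_{D'}$ is asymptotically stable among homogeneous measures in $\cP'$.

Compare $f_t^v$ with the homogeneous solution that has the same initial value. Apply \eqref{duhamel} with $k=0$, Lipschitz $g$, and the mean of that solution as the reference field. Gronwall's lemma shows that on bounded time intervals the two differ by $O(\|h\|_2)$. The homogeneous flow is also continuous in $D$. Hence there are $\delta'\le\delta/3$ and $r_1>0$ with the following properties.
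\begin{enumerate}
\item[(a)] If $|D-D'|$, $\|h\|_2$ and $\dist(f_0^v,\cE_{D'})$ are at most $r_1$, then $\dist(f_t^v,\cE_{D'})\le\delta'$ for all $t$.
\item[(b)] For each $r>0$ there are $T_0,r_2>0$ such that $\dist(f_t^v,\cE_{D'})\le\delta'$ implies $\dist(f^v_{t+T_0},\cE_{D'})<r/2$, provided $|D-D'|$ and $\|h\|_{L^2(t,t+T_0)}$ are at most $r_2$.
\end{enumerate}
For (a), one iterates over a time in which the homogeneous flow maps a small neighborhood of $\cE_{D'}$ into one of half the radius.

\emph{The path stays close.}
We have $\iota_0\le2r$. Take $r$ and $c_0$ small. As long as $\dist(f_t,\cE_D)\le\delta$, Lemma \ref{gain} gives $\|h\|_2\le r_1$ and $\iota(f_t)\le\delta/4$. Then (a) and the continuity of $u_*$ give $\dist(f_t,\cE_D)\le3\delta/4$. So these bounds hold for all times.

\emph{The path returns.}
Consider $n$ consecutive intervals of length $n\eps^{-2}$. On one of them $\int h^2dt\le r_1^2/n$. Let $t_*$ be its right endpoint. The second estimate in \eqref{gainest}, applied on that interval, shows that $\iota(f_{t_*})\to0$ as $n\to\infty$, uniformly in the path.

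Now apply \eqref{gainest} from time $t_*$ on. For $T\ge n^2\eps^{-2}$, both $\|h\|_{L^2(t_*,T)}$ and $\iota(f_T)$ are as small as we wish, provided $n$ is large and the cost is small. Neither choice depends on $\eps$. This proves (ii), and together with (b) it proves (i).
\end{proof}

\begin{remark}
Take $a=0$ and $D=D'$. The proof shows that for $\eps\le\eps_1$ the set $\cE_D$ is nonlinearly asymptotically stable for measure solutions of the inhomogeneous kinetic equation. This holds in every dimension and at every noise in $I$.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

Fix $D'>0$, with $D'\ge D_c$ if $d\le2$, and let $I$ be a compact neighborhood of $D'$. We prove the conclusion for all $(\eps,D)$ with $\eps>0$ in a neighborhood of $(0,D')$. The theorem then follows by compactness. When $d\le2$, the choice $D'=D_c$ provides $\underline D<D_c$.

\paragraph{Concentration near $\cE_{D'}$.}
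Take $r$ and $c_0$ from Proposition \ref{trap}, and let $G=\{\dist(\cdot,\cE_{D'})<r\}$. Let $\mu\in\cP$. Proposition \ref{spread}, with $\gamma=c_0/4$, provides a neighborhood of $\rho\otimes M_{\bar u}$. Proposition \ref{align} provides a field that steers $\mu$ into this neighborhood at a cost less than $c_0/4$ when $(\eps,D)=(0,D')$. By continuity the same field works for nearby $\mu$, $\eps$ and $D$.

Since $\cP$ is compact, for all $(\eps,D)$ close to $(0,D')$ every element of $\cP$ can be steered into $G$ at a cost less than $c_0/2$. Fix such a pair, with $0<\eps\le\eps_1$ and $|D-D'|\le c_0$. By Proposition \ref{trap}(i), Lemma \ref{LD}(ii) and \eqref{tight}, $\nu_N(\mu^N\notin G)$ is exponentially small.

\paragraph{Spatial homogeneity.}
Combine this with Proposition \ref{trap}(ii), Lemma \ref{LD}(i) and stationarity. It follows that $\nu_N(\iota(\mu^N)\ge\eta)$ is exponentially small for every $\eta>0$.

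\paragraph{Selection of the stable states.}
Apply Proposition \ref{trap} again, now with $D'=D$ and an arbitrarily small radius $r'$. This is allowed because $\eps_1$ does not depend on the radius. We obtain a constant $c_0'$ for the set $G'=\{\dist(\cdot,\cE_D)<r'\}$.

By the second part of Proposition \ref{align}, every homogeneous element of $\cP$ can be steered into $G'$ at a cost less than $c_0'/2$. By continuity and compactness, the same holds on $F=\{\mu\in\cP:\iota(\mu)\le\eta\}$ for some $\eta>0$. Lemma \ref{LD}(ii) shows that $\nu_N(\mu^N\in F\setminus G')$ is exponentially small. We have just seen that $\nu_N(\mu^N\notin F)$ is exponentially small too.

This proves the estimate in the theorem. The two consequences follow because $\mu\mapsto\la\mu,v\ra$ is continuous on $\cP$. \qed

\section{Conclusion}\label{S:concl}

In a large box, the bifurcation found in the homogeneous model is the actual phase transition of the moving agents, even when they only see their neighbors. In three or more dimensions, bands, vortices and separate clusters occupy an exponentially small fraction of the time at every noise level.

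Several questions remain. We have not treated small noise in dimensions one and two. There the frozen system can have non-aligned local minima, such as domain walls and twisted states, so Step 3 of Proposition \ref{align} fails. The threshold $\eps_0$ comes from compactness and depends on $K$ and on the range of noise values. Finally, the number of neighbors of each agent tends to infinity in our limit. The theorem does not address long-range order in infinite volume at fixed density and fixed range.

\appendix
\section{Estimates for a single particle}\label{app}

We prove Lemma \ref{FK}. Since $\nabla^2\Phi\ge-\alpha$, the derivative of $V_t$ with respect to $V_s$ is bounded by $e^{\alpha\tau}$. For $\tau\le2$ the second derivative is bounded by $C\int_s^t|V_r|\,dr$. By \eqref{down}, this integral has all moments bounded uniformly in the starting point. For $\tau\le2$ all the claims follow by differentiating under the expectation.

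\paragraph{One step.}
Consider an interval of length between $1$ and $2$. Write $Q=Q^k$ and $P=Q^0$ on it, and let $\|\cdot\|$ be the uniform norm. We claim that
\begin{align}
\|(Q-P)\psi\|&\le C|\xi|\,\|\la v\ra^{-2}\psi\|,&
\|\nabla Q\psi\|&\le C(\osc\psi+|\xi|\,\|\psi\|),\label{a1}\\
\osc P\psi&\le(1-c)\osc\psi,&
\|Q\psi\|&\le(1-c\eps^2)\|\psi\|\quad(k\ne0).\label{a2}
\end{align}
The first bound follows from \eqref{down}. The second follows from the Bismut-Elworthy formula (see \cite{Cerrai}), whose weight is centered and bounded in $L^2$. Differentiating that formula once more gives $\|\nabla^2P\psi\|\le C(\|\psi\|+\|\nabla\psi\|)$.

For \eqref{a2}, note that by \eqref{down} the particle lies in a fixed ball at the middle of the interval with probability at least $1/2$. Let $\mathbb W$ be the law of $\sqrt{2D}\,W$ started from that point. By Girsanov's theorem, the law of the remaining path dominates a constant times $\mathbb W$ on an event of $\mathbb W$-probability as close to one as we wish. This gives the Doeblin bound on $P$.

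Under $\mathbb W$, the integral $\int V$ is a function of the endpoints plus an independent nondegenerate Gaussian vector. Let $\|\psi\|\le1$ and $|\zeta|=1$. As $|\xi|\ge\eps$, the nonnegative quantity $1-\operatorname{Re}(\zeta e^{i\xi\cdot\int V}\psi(V_t))$ exceeds $c\eps^2$ with $\mathbb W$-probability at least $1/2$. This gives the bound on $Q$.

\paragraph{Iteration.}
Cut $[s,t]$ into such intervals, numbered backwards from $t$, and put $\psi_n=Q_n\cdots Q_1g$. By \eqref{a1} and \eqref{a2},
\[
\osc\psi_{n+1}\le(1-c)\osc\psi_n+C|\xi|\,\|\psi_n\| .
\]
For $g=1$ we have $\|\psi_n\|\le e^{-c\eps^2n}$, and hence $\osc\psi_n\le C|\xi|e^{-c\eps^2n}$.

For centered $g\in\cG$, \eqref{down} and \eqref{a2} give $\|P_n\cdots P_1g\|\le Ce^{-cn}$ for $n\ge1$. The identity
\[
\psi_n=P_n\cdots P_1g+\sum_{l=1}^nQ_n\cdots Q_{l+1}(Q_l-P_l)P_{l-1}\cdots P_1g
\]
then gives $\|\psi_n\|\le C(e^{-cn}+|\xi|e^{-c\eps^2n})$. The recursion gives
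\[
\osc\psi_n\le C(1+|\xi|)e^{-cn}+C|\xi|^2e^{-c\eps^2n}.
\]
Applying the derivative bounds on the last interval proves the lemma. The estimates on $\theta_\tau$ are the case $k=0$, $b=u$, $\bar f=M_u$.

\end{document}
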